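\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\cc{\underline{C}}

\title{Trefoil plumbing beyond positive braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baader and Dehornoy proved that positive braid knots are iterated trefoil plumbings. We extend this to positive braids drawn on a torus, knotted or not, and in particular to all fibred strongly quasipositive knots of braid index three. We show that it does not extend to divide knots, which answers a question of Liechti. We also find the largest $n$-plumbing summand of every torus knot.
\end{abstract}

\maketitle

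\section{Introduction}

Positive $n$-plumbing consists of plumbing $n$ positive Hopf bands to a fibre surface, the first along an arbitrary arc and each further one along the cocore of the preceding $1$-handle. For $n=2$ this is positive trefoil plumbing. We call a knot a \emph{trefoil plumbing} if it has a fibre surface built from a disc by repeating this operation. The unknotting number of such a knot equals its genus.

Baader and Dehornoy~\cite{BD} proved that positive braid knots are trefoil plumbings. So are knots bounding tree-like positive Hopf plumbings, by a result of Lewark quoted in~\cite{Li}. The statement fails for general positive Hopf plumbings (Liechti~\cite{Li}), and even for fibred positive knots (Kegel et al.~\cite{KL}).

Our first result enlarges the class of positive braids in two ways: we add a generator, and we tie the braid into a knot. Place the $b \geq 2$ strands of a braid on a circle. Then $\delta=\sigma_1 \cdots \sigma_{b-1}$ is the rotation by one step, and $\sigma_0=\delta \sigma_{b-1} \delta^{-1}$ is the positive crossing between the last and the first strand. A \emph{cyclic word} is a positive word in $\sigma_0,\sigma_1,\ldots,\sigma_{b-1}$. The satellite of a knot $K$ with pattern $w$ and \emph{framing} $r$ is the closure of $\delta^{rb}w$ in a tubular neighbourhood of $K$, trivialised by the Seifert framing.

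\begin{theorem}
Let $K$ be a trefoil plumbing of genus $g \geq 0$, and let $w$ be a cyclic word whose closure is a knot. If $g=0$, assume that $w$ omits a generator or contains $\delta$ as a factor. Then the satellite of $K$ with pattern $w$ and framing $2g$ is a trefoil plumbing.
\end{theorem}

The theorem of Baader and Dehornoy is the case in which $g=0$ and $w$ omits a generator. Some assumption is needed for $g=0$, since $\sigma_2^2\sigma_1\sigma_0$ closes to the non-fibred knot $5_2$. Theorem~1 covers all $(b,q)$-cable knots of $K$ with $q>2gb$. For $g=1$ the framing cannot be lowered, as we show in Section~4.

\begin{corollary}
A knot of braid index at most three is a trefoil plumbing if and only if it is fibred and strongly quasipositive. This is false for braid index four.
\end{corollary}

An example that is not a positive braid knot is the Perko knot $10_{161}$.

The other natural candidates for an extension are A'Campo's divide knots. They are positive Hopf plumbings~\cite{Is}, and their unknotting number equals their genus~\cite{AC1}. Liechti asked whether they are all trefoil plumbings (\cite{Li}, Section~4). It turns out that even the first deplumbing can be impossible.

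\begin{theorem}
For every $g \geq 27$, there is a divide knot of genus $g$ whose fibre surface has no positive trefoil plumbing summand. In fact, its monodromy $\phi$ has the property that every essential arc $I$ intersects $\phi^2(I)$, even up to isotopies that move the endpoints.
\end{theorem}

Finally, we determine the largest $n$-plumbing summands of torus knots. In~\cite{BD} this was done for $p \leq 3$, and for odd $p$ with $q \equiv 2 \bmod p$.

\begin{theorem}
Let $p,q \geq 2$ be coprime, and let $m$ be the least positive integer such that one of the numbers $m-1$, $m$ is divisible by $p$ and the other by $q$. The fibre surface of $T(p,q)$ has a positive $n$-plumbing summand if and only if $n<m$.
\end{theorem}

We prove Theorem~1 in Sections~2--4, Theorem~2 in Sections~5 and~6, and Theorem~3 in Section~7.

\section{Two ways to detect positive $n$-plumbing}

The criterion of~\cite{BD} (Theorem~1 there) assumes that the monodromy is right-veering and that certain arcs are homologically independent. A closer look at its proof shows that one condition on a single arc can replace both assumptions.

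\begin{lemma}
An open book $(\Sigma,\phi)$ has a positive $n$-plumbing summand if and only if there is an arc $I$ such that $\phi(I)$ lies strictly to the right of $I$ at both ends, and $I,\phi(I),\ldots,\phi^n(I)$ have disjoint interiors, up to isotopy fixing the endpoints.
\end{lemma}

\begin{proof}
Given a summand, the cocore of its last handle is such an arc (\cite{BD}, Section~2). Conversely, put $I_k=\phi^k(I)$. Since $\phi$ preserves the order of arcs at a boundary point, these arcs leave both endpoints in the order $I_0,\ldots,I_n$. Hence the curve $\gamma_k=I_{k-1}\cup I_k$, pushed into the interior, meets $I_{k-1}$ and $I_k$ once each and misses the other arcs. The right-handed twist $D_k$ along $\gamma_k$ maps $I_{k-1}$ to $I_k$. Therefore $(D_1 \cdots D_n)^{-1}\phi$ fixes $I_0,\ldots,I_{n-1}$.

Cut along these arcs in turn. The surface stays connected, because $\gamma_k$ meets $I_{k-1}$ once and misses the earlier arcs. The cut along $I_{k-1}$ turns $\gamma_k$ into a copy of $I_k$. So $\gamma_n,\ldots,\gamma_1$ are the cores of a positive $n$-plumbing.
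\end{proof}

Our second tool avoids the monodromy. Let $L \subset S^3$ be an oriented fibred link whose fibration $\theta$ increases along positive meridians. A \emph{rising rectangle} is an embedded rectangle swept out by arcs $\alpha_s$, properly embedded in the pages $\theta=s$, whose two endpoints move forward along $L$ as $s$ increases. Two of its sides are parallel, equally oriented strands of $L$. We may replace them by the $2$-braid $\sigma^n$.

\begin{lemma}
Inserting $\sigma^n$, $n \geq 1$, along a rising rectangle is positive $n$-plumbing along $\alpha_s$. Rising rectangles disjoint from the given one remain rising for the new link.
\end{lemma}

\begin{proof}
Near any arc $\alpha$, we can isotope a page so that it looks like a band of a positive braid surface, with cocore $\alpha$. Positive $n$-plumbing replaces this band by $n+1$ bands. On the level of links, it inserts $\sigma^n$ along a rectangle around $\alpha$ whose framing, relative to the page, is always the same.

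Rising rectangles around $\alpha$ also have a universal framing, since their velocity fields along $\alpha$ form a convex set. Thus the two framings differ by a universal integer, which we can compute in an example. Take the unknot, presented as the closure of $\sigma_1$. The explicit fibration in Section~3, with $K$ trivial, $b=2$ and $q=1$, shows that a second $\sigma_1$ is inserted along a rising rectangle. This gives the positive Hopf link, as does plumbing. Other framings give other linking numbers, so the integer is zero.

Plumbing changes an open book only inside a ball around the arc (\cite{GG}, section on plumbing). This ball can be made arbitrarily thin, by first composing $\theta$ with a circle diffeomorphism that stretches a short interval around $s$. This proves the second statement.
\end{proof}

We will use Lemma~2 as follows. Inserting positive crossings along finitely many disjoint rising rectangles gives a fibred link. Inserting a square $\sigma^2$ along one more is then a trefoil plumbing. The fibre surface is determined by the oriented link, so we are free to isotope links between two such steps.

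\section{The fibration of cables}

Let $K$ be a fibred knot with fibration $\theta_K$. Choose a tubular neighbourhood $N=\{(z,t) : |z| \leq 1,\ t \in \R/2\pi\Z\}$ on which $\theta_K=\arg z$. We write down the well-known fibration of the cable link $K_{b,q}$, $q \geq 1$ (compare~\cite{BEV}). Let $H$ be a diffeomorphism of the unit disc which is the identity near the boundary, with $H(0)=-\frac12$. On $N$, put
$$\zeta=H(z^b e^{-iqt}), \qquad \theta=qt+\arg \zeta,$$
and put $\theta=b\,\theta_K$ outside $N$. The set $\zeta=0$ is the cable $K_{b,q}$. The circle action
$$(z,t) \mapsto (e^{iqs}z,\ t+bs)$$
preserves $\zeta$, moves the cable forward along itself, and increases $\theta$ at the rate $bq$. So $\theta$ has no critical points and fibres the complement of $K_{b,q}$. Moreover, every proper arc of a page that lies in $N$ sweeps out a rising rectangle under the action.

Let $\lambda$ be a simple loop in the $\zeta$-disc, based at $0$, which encloses $-\frac12$ and stays in a thin sector $|\arg \zeta-\pi|<\varepsilon$. Its preimage is a torus $T$ containing the cable. In each meridian disc, $T$ is a circle through the $b$ strands. The pages cut $T$ in arcs joining neighbouring strands. Along such an arc, $t$ varies by less than $2\varepsilon/q$, so these arcs are as close to meridional as we like. Consequently, the letters of any cyclic word can be inserted along disjoint rising rectangles in $T$.

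Write $K(\beta)$ for the closure of a braid $\beta$ in $N$, so that $K_{b,q}=K(\delta^q)$. Lemma~2 gives the following.

\begin{lemma}
Let $K$ be a fibred knot, $q \geq 1$, and let $u,v$ be cyclic words. Then $K(\delta^q uv)$ is fibred, and $K(\delta^q u\sigma_i^2v)$ is obtained from it by one trefoil plumbing. \qed
\end{lemma}

For trivial $K$, the fibredness is also a case of a theorem of Banfield~\cite{Ba}. The next proposition lifts a trefoil plumbing from a knot to its cables.

\begin{proposition}
Let $K'$ be obtained from a fibred knot $K$ by one trefoil plumbing, and let $q \geq 1$. Then $K'_{b,q+2b}$ is obtained from $K_{b,q}$ by $b^2$ trefoil plumbings.
\end{proposition}

\begin{proof}
Let $\alpha$ be the plumbing arc, in the page $\theta_K=0$. As $K$ is connected, we may slide the ends of $\alpha$ so that it meets $\partial N$ at the two points $(1,t_\pm)$, where $t_\pm=\mp 1/q$. There we have $\zeta=e^{\pm i}$. The radius from $e^{\pm i}$ to $0$ lifts to a path in the meridian disc $t=t_\pm$, leading from $(1,t_\pm)$ to the cable. This path lies in the page $\theta=0$ and meets $T$ only at its end. The two paths extend $\alpha \setminus N$ to an arc $\hat\alpha$ in a page of $K_{b,q}$.

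At each end of $\hat\alpha$, append $b-1$ consecutive page arcs of $T$, so as to visit all $b$ strands near $t_\pm$. For small $\varepsilon$, this gives an embedded chain of $2b-1$ page arcs. Move it for a short time, by the circle action inside $N$ and through the pages of $K$ outside $N$. It sweeps out a rectangle $R$ containing $2b$ parallel strands, and each strip between two consecutive strands is rising. Hence we can insert any positive braid on $2b$ strands along $R$, and adding a square to that braid is a trefoil plumbing.

Let $X$ be the positive word of length $b^2$ in which the first $b$ strands cross the last $b$ strands. Let $X_k$ be its prefix of length $k$, and $\overline{X}_k$ that prefix read backwards. Then $X_{k+1}\overline{X}_{k+1}$ arises from $X_k\overline{X}_k$ by adding a square in the middle. So inserting $X\overline{X}$ amounts to $b^2$ trefoil plumbings.

It remains to identify the resulting link. The braid $X\overline{X}$ is the $b$-fold parallel of $\sigma^2$ in the blackboard framing of $R$. The two groups of $b$ strands lie in two short tubes of $N$, which are regular neighbourhoods of the parts of $R$ inside them. So the new link is the image of $K_{b,q}$ under the re-embedding of $N$ that inserts $\sigma^2$ between these tubes. The part of $R$ outside $N$ extends to a rising rectangle for $K$ around $\alpha$. By Lemma~2, the new core of $N$ is $K'$. Because of the two new positive crossings, the old Seifert longitude has linking number $2$ with $K'$. The new link is therefore $K'_{b,q+2b}$.
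\end{proof}

\section{The plumbing structure of cyclic words}

The proof in~\cite{BD} starts from the fact that a non-trivial positive braid can be made to contain a square. We need the analogue for cyclic words. With indices taken modulo $b$, the $\sigma_i$ satisfy the braid relations of the affine Coxeter group $W$ of type $\tilde A_{b-1}$, and $\delta\sigma_i=\sigma_{i+1}\delta$. A \emph{move} on $\delta^q w$ is either one of these braid relations within $w$, or a conjugation that carries a letter from one end of $w$ through $\delta^q$ to the other end.

\begin{lemma}
Let $w$ be a cyclic word such that $\delta^q w$ closes to a knot. By moves and deletions of squares, $\delta^q w$ can be reduced to $\delta$ if $q=1$, and to a conjugate of $\delta^{q+1}$ if $b$ divides $q$.
\end{lemma}

\begin{proof}
Consider the extended affine Weyl group
$$\widetilde W=W \rtimes \langle \rho \rangle=\Z^b \rtimes S_b,$$
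where $\rho$ has length zero and $\rho s_i\rho^{-1}=s_{i+1}$ for the simple reflections $s_i$. Replacing $\delta$ by $\rho$ and $\sigma_i$ by $s_i$ turns $\delta^q w$ into an element $x \in \widetilde W$ lying over a $b$-cycle.

If $w$ is not reduced in $W$, then braid relations produce a square, by Tits' solution of the word problem. Suppose that $w$ is reduced. He and Nie~\cite{HN} proved that every element of $\widetilde W$ can be taken to one of minimal length in its $W$-conjugacy class by conjugations with simple reflections, none of which increases the length. If such a conjugation by $s$ changes $x$, then $sx$ or $xs$ is shorter than $x$. Since any two reduced words for an element differ by braid relations, the conjugation is then realised by moves. When the length drops, the resulting word is not reduced. By induction on the length of $w$, we may thus assume that $w$ is reduced and that $x$ has minimal length in its class.

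Conjugation by $\rho$ preserves length, so this minimum can be computed in the $\widetilde W$-conjugacy class. Elements of $\Z^b \rtimes S_b$ over $b$-cycles are conjugate as soon as their translation parts have the same coordinate sum. For $q=1$, it follows that $x$ is conjugate to $\rho$, and $w$ is empty.

If $b$ divides $q$, then $x$ is conjugate to $\rho^q s_1 \cdots s_{b-1}$, so $w$ has at most $b-1$ letters. As $w$ induces a $b$-cycle, it consists of $b-1$ different generators. After conjugation by a power of $\delta$, it is a product of $\sigma_1,\ldots,\sigma_{b-1}$ in some order. Such a product is conjugate to $\delta$, and $\delta^q$ is central.
\end{proof}

\begin{proof}[Proof of Theorem~1]
Let $g \geq 1$. The satellite is $K(\delta^{2gb}w)$. By Lemmas~3 and~4, it is obtained from $K_{b,2gb+1}$ by trefoil plumbings. Applying Proposition~1 $g$ times, we see that this cable is obtained by trefoil plumbings from the $(b,1)$-cable of the unknot, which is the unknot.

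Let $g=0$. If $w$ contains $\delta$, it is conjugate to $\delta w'$ for a cyclic word $w'$. Lemmas~3 and~4 with $q=1$ then lead directly to the unknot. If $w$ omits a generator, it is conjugate to a positive braid, and~\cite{BD} applies.
\end{proof}

\begin{proposition}
The $(2,3)$-cable of the positive trefoil, that is, its satellite with pattern $\sigma_1$ and framing $1$, is not a trefoil plumbing.
\end{proposition}

\begin{proof}
We follow the method of~\cite{KL}. The cable $L$ has genus three. Suppose that it arises by trefoil plumbing from a trefoil plumbing $J$ of genus two. Let $s_\omega$ denote the Levine--Tristram signature, with the sign that makes it non-negative on the positive trefoil. Trefoil plumbing changes a negative crossing into a positive one, so $0 \leq s_\omega(J) \leq s_\omega(L)$ away from roots of the Alexander polynomials. By Litherland's formula~\cite{Lit},
$$s_\omega(L)=s_{\omega^2}(T(2,3))+s_\omega(T(2,3)).$$
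This equals $0$ for $0<\arg\omega<\pi/6$, and $2$ for $\omega=-1$.

By the proof of Proposition~4.1 in~\cite{KL}, either $J$ is $T(2,5)$ or $T(2,3)\#T(2,3)$, or
$$\Delta_J(t)=(t-1+t^{-1})^2+d\,(t-2+t^{-1}), \qquad d \geq 3.$$
The first two knots have $s_{-1}=4$, which is too large. In the remaining case, $\Delta_J(e^{i\pi/6})=(2-d)(2-\sqrt3)<0$. Hence $s_\omega(J) \equiv 2 \bmod 4$ for $\arg \omega$ slightly below $\pi/6$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~1]
Trefoil plumbings are fibred, and they are strongly quasipositive by~\cite{Ru}. Conversely, a strongly quasipositive knot of braid index at most three is the closure of a cyclic word $w$ on three strands (\cite{St}, Theorem~1.1). Here $\delta=\sigma_0\sigma_1=\sigma_1\sigma_2=\sigma_2\sigma_0$. So Theorem~1 applies to a cyclic permutation of $w$, unless some cyclic permutation of $w$ arises from a power of $\sigma_2\sigma_1\sigma_0$ by repeating letters. The closures of those words are not fibred (\cite{St}, Theorem~3.2).

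The cable of Proposition~2 is fibred, strongly quasipositive, and has braid index four.
\end{proof}

For $b \geq 4$, we do not know whether the assumption made for $g=0$ in Theorem~1 can be weakened to the fibredness of the closure.

\section{The fibre and monodromy of divides}

Let $G \subset S^2$ be the following graph. Start with a triangle with vertices $x_0,y,z$, outer face $f_0$ and inner face $f$. Attach $k \geq 12$ pendant edges at $y$ and $l \geq 12$ pendant edges at $z$, all pointing into $f$. We call their free ends \emph{leaves}.

The medial curve of $G$ has one double point for each edge of $G$ and one edge for each corner of $G$. It is the standard trefoil projection with $k+l$ added curls. Remove from $S^2$ a small disc centred on the medial edge at the corner of $f_0$ at $x_0$. What remains is an immersed interval in a disc, that is, a divide. Its inner regions correspond to $y$, $z$, $f$ and the leaves. Its knot is fibred of genus $k+l+3$, the number of double points~\cite{AC1}. We will prove Theorem~2 for these knots.

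We use A'Campo's description of the fibre $\Sigma$ and the monodromy $\phi$ \cite{AC1,AC2}. Replace every double point by a roundabout with four junctions, thicken the resulting graph $\Gamma$, and give every edge a half twist. This is $\Sigma$. The monodromy is the product of Dehn twists of equal handedness along the inner regions of one checkerboard colour, then the roundabouts, then the inner regions of the other colour.

In our case, the vertices of $\Gamma$ are the flags of $G$. A flag is an edge together with one of its ends and one of its sides. The edges of $\Gamma$ come in three types:
\begin{itemize}
\item an $A$-edge joins the two flags at one end of an edge of $G$;
\item a $B$-edge joins the two flags on one side of an edge of $G$;
\item a $C$-edge joins the two flags at a corner of $G$.
\end{itemize}
The $C$-edge at the corner of $f_0$ at $x_0$ is missing, which leaves two bivalent vertices. The edges of $G$ give the roundabouts, which are $(A,B)$-cycles of length four. The vertices other than $x_0$ give $(C,A)$-cycles, and $f$ gives a $(B,C)$-cycle. We name these cycles after the corresponding cells of $G$. Replacing $\phi$ by its inverse if necessary, which does not affect whether $I$ meets $\phi^2(I)$, we have
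$$\phi=T_f\,T_E\,T_V, \qquad T_V=T_yT_zT_L,$$
where $T_E$ and $T_L$ are the multitwists along the roundabouts and along the leaves.

Closed curves in $\Sigma$ are represented by reduced closed paths in $\Gamma$. We represent an essential arc by a bi-infinite reduced path, by letting both ends spiral to the right towards the boundary. This is compatible with the action of diffeomorphisms, and disjoint arcs give paths that do not cross. We record paths by their sequences of edge types.

A \emph{passage} of a path along one of the above cycles is a maximal subpath in that cycle. Because of the half twists, the edges of the third type leave the cycle on alternating sides. So a passage crosses the cycle if and only if its length is odd. The number of odd passages is the geometric intersection number with the cycle, and in particular it is finite.

An odd passage begins and ends with the same letter. On a cycle of type $(C,A)$, $(A,B)$ or $(B,C)$, we count its length negatively if this is the first letter of the pair, and positively if it is the second. Then twists act as follows.

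\medskip
\noindent
\textbf{Twist rule.} \emph{The twist along a cycle of length $\ell$ adds $\ell$ to the signed length of every odd passage along that cycle, and changes nothing else.}

\medskip
Indeed, the twist inserts one full turn at every crossing, and cancellation takes place only within the cycle. For example, $T_E$ turns $CAC$ into $C\,BAB\,C$, and $T_E^{-1}$ turns $CBC$ into $C\,ABA\,C$.

\begin{remark}
The sign in the twist rule is the same for all divides, so it can be checked without tracing orientation conventions. Take an ellipse crossed by a line, the divide of $T(3,3)$. Its four cycles form five intersecting pairs and two pairwise intersecting triples. The stated rule gives the homological trace $4-5+2=1$, which is correct. The opposite sign would give $4-5-2=-3$.
\end{remark}

The cycles $y$, $z$ and $f$ have length at least $28$. We call a $C$-edge \emph{central}, and write it as $\cc$, if it lies on $f$ and on one of $y,z$. Each of $y,z$ has at least $13$ central edges. Of two consecutive $C$-edges on $y$, $z$ or $f$, at least one is central.

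\begin{lemma}
An essential arc that crosses none of $y,z,f$ crosses both $\gamma_+=T_E(y \cup z)$ and $\gamma_-=T_L^{-1}T_E^{-1}(f)$.
\end{lemma}

\begin{proof}
The cycles $y,z,f$ overlap exactly in the central edges, where they cross. So a thin neighbourhood $\Sigma'$ of their union is the subsurface that they fill. The rest of $\Gamma$ consists of one \emph{bridge} in each roundabout. For a pendant edge, this is the $A$-edge at the leaf. For the edge $yz$, it is the $B$-edge facing $f_0$. For $x_0y$ and $x_0z$, it is the path $BA$ through the bivalent vertex.

Both components of $\gamma_+$ are repetitions of $C\,BAB$, and each block $BAB$ contains exactly one bridge. Between two consecutive bridges, $T_E(y)$ has a single passage along $y$, namely a $C$-edge. The same holds for $z$.

The curve $T_E^{-1}(f)$ is a repetition of $C\,ABA$. Around a pendant edge it reads $\cc\,ABA\,C\,ABA\,\cc$. The middle part $ACA$ is a passage along the leaf, and $T_L^{-1}$ shortens it to $A$. So $\gamma_-$ consists of $C$-edges separated by blocks $ABA$ or $ABABA$, and again each block contains exactly one bridge. Between two consecutive bridges, $\gamma_-$ has a single passage $A\cc A$ along $y$ or $z$, except at $x_0$, where it has a single passage $C$ along $f$.

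Thus every arc of $\gamma_\pm \cap \Sigma'$ crosses one of $y,z,f$ exactly once, and is essential in $\Sigma'$. Every arc of $\gamma_\pm$ outside $\Sigma'$ crosses the cocore of a bridge once, and is essential there. Hence $\gamma_\pm$ is in minimal position with $\partial\Sigma'$. Each of $\gamma_+$ and $\gamma_-$ runs over all bridges, so the complement of $\Sigma' \cup \gamma_\pm$ consists of a collar of $\partial\Sigma$ and possibly discs. An arc crossing none of $y,z,f,\gamma_\pm$ can be isotoped into this complement, so it is inessential.
\end{proof}

\section{Divide knots without trefoil summand}

The proof of Theorem~2 is a ping-pong argument. A path that runs along $y$ crosses $f$ many times, so it runs along $f$ after the next twist, and vice versa. This picture of a divide monodromy, as alternating horizontal and vertical shears, is due to Dehornoy and Liechti~\cite{DL}.

Let $p$ be the path of an essential arc. For $i \in \Z$, put
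$$p_i=\phi^i(p), \qquad p_i'=T_V(p_i), \qquad p_i''=T_E(p_i'),$$
so that $p_{i+1}=T_f(p_i'')$. \emph{Step $2i$} is the transition from $p_i$ to $p_i'$, and its \emph{crossings} are the odd passages along $y$ or $z$. \emph{Step $2i+1$} is the transition from $p_i''$ to $p_{i+1}$, and its crossings are the odd passages along $f$. Let $N_j$ be the number of crossings of step $j$.

A crossing of signed length $r$ on a cycle of length $\ell$ has length $|r|$ before the step and $|r+\ell|$ after it. We call it \emph{growing} if $|r| \leq 7$, and \emph{shrinking} if $|r+\ell| \leq 7$.

\begin{lemma}
Among any three consecutive steps, at least one has a crossing.
\end{lemma}

\begin{proof}
If steps $2i$, $2i+1$, $2i+2$ have none, then $p_i''=p_{i+1}$ crosses none of $\gamma_+,f,y,z$. If steps $2i-1$, $2i$, $2i+1$ have none, then $p_i''=T_ET_L(p_i)$, and $p_i$ crosses none of $f,y,z,\gamma_-$. Both cases contradict Lemma~5.
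\end{proof}

\begin{lemma}
A crossing of step $j$ that is not shrinking gives rise to a growing crossing of step $j+1$. A crossing that is not growing gives rise to a shrinking crossing of step $j-1$. If all crossings of step $j$ are growing, then $N_{j+1} \geq 2N_j$. If all are shrinking, then $N_{j-1} \geq 2N_j$.
\end{lemma}

\begin{proof}
A \emph{window} of a passage is a subpath of length five whose middle edge is central. A passage of length at least $9$ along $y$, $z$ or $f$ has a window, and one of length at least $13$ has two.

Consider a window present after step $j$. If $j=2i$, it is a subpath $CA\cc AC$ of $p_i'$. Then $p_i''$ contains $CBA\,B\cc B\,ABC$, which has a passage of length three along $f$. If $j=2i+1$, it is a subpath $CB\cc BC$ of $p_{i+1}$, which has a passage of length one along $y$ or $z$. In both cases we obtain a growing crossing of step $j+1$.

Now consider a window present before step $j$. If $j=2i$, then $p_i$ contains $A\cc A$, which has a passage of length one along $f$. If $j=2i+1$, then $p_i''$ contains $CB\cc BC$, so $p_i'$ contains $CAB\,A\cc A\,BAC$. This has a passage of length three along $y$ or $z$. In both cases we obtain a shrinking crossing of step $j-1$.

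The new crossing contains just one $C$-edge, the middle edge of the window. So different windows give different crossings. The inequalities follow, since $\ell-7 \geq 13$.
\end{proof}

\begin{lemma}
If step $j$ has a growing crossing and step $j-3$ has a shrinking crossing, then $p$ crosses $\phi^2(p)$.
\end{lemma}

\begin{proof}
We have a passage after step $j$ and a passage before step $j-3$, each of length at least $\ell-7$ on its cycle. One runs along $f$, the other along $y$, say. For each of them, the edges of the cycle that are not the middle of a subpath of length five form an interval of at most eleven edges. This interval contains at most six $C$-edges. Since $y$ has at least $13$ central edges, the two passages have windows at a common central edge.

If $j=2i+1$, then $p_{i+1}$ contains $B\cc B$ and $p_{i-1}$ contains $A\cc A$ at this edge. If $j=2i$, then $p_i''$ contains $AB\cc BA$, as in the preceding proof, and $p_{i-2}''$ contains $CB\cc BC$. In each case one path makes an odd passage along a segment of $f$, while the other follows $f$ beyond both ends of that segment. So the two paths cross. They are the images of $\phi^2(p)$ and $p$ under a single diffeomorphism.
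\end{proof}

\begin{proof}[Proof of Theorem~2]
Suppose that $p$ does not cross $\phi^2(p)$. Let $U$ be the set of steps with a growing crossing, and $S$ the set of steps with a shrinking crossing. No crossing is both growing and shrinking. So, by Lemma~7, $j \in U$ implies $j+1 \in U$, and $j \in S$ implies $j-1 \in S$.

If $S$ is empty, then Lemma~7 shows that all crossings are growing, and that $N_{j+1} \geq 2N_j$ for all $j \in \Z$. This forces all $N_j$ to vanish, contrary to Lemma~6. In the same way, $U$ is not empty.

By Lemma~8, there is no $j \in U$ with $j-3 \in S$. Hence $S$ has a largest element $s$, and all elements of $U$ are at least $s+4$. By Lemma~6, some step $j \in \{s+1,s+2,s+3\}$ has a crossing. This crossing is neither growing nor shrinking, so Lemma~7 gives $j-1 \in S$ and $j+1 \in U$. Thus $j \leq s+1$ and $j \geq s+3$, which is absurd.

So every essential arc meets its image under $\phi^2$. By Lemma~1, there is no trefoil plumbing summand. The genus $k+l+3$ takes every value from $27$ on.
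\end{proof}

\begin{remark}
Trefoil plumbing is meant here in the sense of~\cite{BD} and~\cite{Li}. Giroux and Goodman~\cite{GG} allow any non-separating plumbing arc in the trefoil fibre. We make no claim about that more general operation.
\end{remark}

\section{The largest summands of torus knots}

We recall the standard description of the monodromy $\phi$ of $T(p,q)$, which is right-veering. Identify $\partial\Sigma$ with $\R/pq\Z$. Outside a collar of the boundary, $\phi$ agrees with a diffeomorphism $\tau$ of order $pq$ that acts on the boundary by $x \mapsto x+1$. On the collar, $\phi$ is a linear shear between this rotation and the identity.

The quotient $\Sigma/\tau$ is a disc with two cone points, of orders $p$ and $q$. In the deck group $\Z/pq$, the boundary loop has class $1$. The loops around the cone points have classes $u$ and $v$ of orders $p$ and $q$, with $u+v=1$. By the definition of $m$, this means $\{u,v\}=\{m,1-m\}$. The minimality of $m$ gives $2m \leq pq+1$. In fact $2m \leq pq$, since $pq$ divides $m(m-1)$, which is coprime to $2m-1$.

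\begin{proof}[Proof of Theorem~3]
For $p=2$ we have $m=q$, and the whole fibre is a $(q-1)$-plumbing. So let $p,q \geq 3$.

Consider first the simple arc in $\Sigma/\tau$ that separates the two cone points, and let $I$ be a lift of it. Closing up the arc along the boundary gives a loop around either cone point. Hence we can place the endpoints of $I$ at $0$ and $d$, with $m-1<d<m$. The arcs $\tau^k(I)$, $0 \leq k<pq$, are disjoint. The arc $\phi^k(I)$ agrees with $\tau^k(I)$ outside the collar, and crosses the collar in two straight segments, from $0$ to $k$ and from $d$ to $d+k$.

For $0<k<m$, these segments miss the interior of $I$. By Lemma~1, there is an $n$-plumbing summand for every $n<m$.

For $k=m$, there is exactly one interior intersection point, since $d<m$ and $d+m<pq$. Moreover, $\phi^m(I)$ leaves both endpoints to the right of $I$. The parity of the number of interior intersections is determined by the order of the two arcs at their endpoints, and in minimal position $\phi^m(I)$ is still to the right of $I$. So this intersection cannot be removed.

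It remains to exclude all other essential arcs $I$ from Lemma~1 with $n=m$. Give the interior of $\Sigma/\tau$ its complete hyperbolic metric of finite area, and straighten $I$ to a geodesic. If $I$ passes over a cone point, it contains a fixed point of the rotation $\tau^u$ or $\tau^v$. This rotation has order at least three, so $I$ crosses its image.

Otherwise the projection of $I$ is not simple, since the arc considered above is the only essential simple one. The projection therefore contains an embedded geodesic loop with one corner. This loop encloses one or both cone points, so its class is $\pm u$, $\pm v$ or $\pm1$.

In all these cases, $I$ crosses $\tau^k(I)$ for some $k \in \{1,m-1,m\}$. Hence $I$ and $\phi^k(I)$ cannot be made disjoint, and there is no $m$-plumbing summand.
\end{proof}

\end{document}
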